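\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,cite,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Systematic Permutation Codes for $t$ Deletions\\ Without an Outer Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Bui, Niu, Vu, and Wang recently constructed full-systematic permutation
codes that correct $t$ permutation-invariant deletions (PIDs) with $7t-1$
redundancy markers and $t$ symbol-invariant deletions (SIDs) with $4t$ markers,
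with algorithms running in time $n^{O(t)}$. They build a different inner
syndrome for each model and protect it with an outer code. We give a short,
self-contained proof of both results by a single argument that has no outer
code. The marker positions spell out a hash of the message, and a lost marker
is treated as one more unknown that the hash must tolerate. The argument needs
only $6t$ markers for PIDs and $4t$ for SIDs. It also applies to
multipermutations, where it again lowers the number of markers.
\end{abstract}

\section{Introduction}

Rank modulation~\cite{jiang} stores data in a group of flash cells as the
permutation formed by their charge levels. Losing a cell removes one entry of
this permutation, and Gabrys \emph{et al.}~\cite{gabrys} distinguished two ways
of reading what is left. After a symbol-invariant deletion (SID), the remaining
entries keep their values. After a permutation-invariant deletion (PID), only
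their relative order is known. Thus, removing the first entry of $(2,4,1,3)$
leaves $(4,1,3)$ in the first model and $(3,1,2)$ in the second.

A full-systematic encoder protects a permutation of $\{1,\ldots,n\}$ by doing
nothing more than inserting $r$ larger symbols, called markers. The main result
of Wu \emph{et al.}~\cite[Theorems~4 and~6]{wu} is that, for fixed $t$ and
large $n$, such encoders correct $t$ PIDs with $r=7t-1$ and $t$ SIDs with
$r=4t$, and can be constructed, evaluated, and decoded in time $n^{O(t)}$. The
purpose of this paper is to give a simpler proof.

\subsection{Related Work and Problem Formulation}

The proof in~\cite{wu} has three parts. The first is a PID syndrome, obtained
by coloring the classes of the single-PID code of~\cite{gabrys}. The second is
an SID syndrome, obtained from power sums of the cyclic-successor map of Wang
\emph{et al.}~\cite{wang}. The third is an outer code that stores either
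syndrome in the marker positions. It rests on a projected channel, integer
moment checks, and a further graph coloring. Such a design is prepared for $t$
deletions among the data and $t$ among the markers at the same time, although
the channel makes only $t$ in total. We ask instead for one hash that handles
every way of dividing the $t$ deletions.

Several of our tools are borrowed. From~\cite{wu} we keep the idea of writing a
hash into marker positions, the use of a single-deletion checksum followed by
two rounds of color reduction, and the step of restricting a received word to
its smallest entries. The color reduction is Linial's~\cite{linial}, based on
the polynomial set systems of Erd\H{o}s, Frankl, and F\"uredi~\cite{eff}. Li,
Gabrys, and Farnoud~\cite{li} turned it into a general method for building
codes, related to the earlier syndrome compression~\cite{sima}. Preceding such
a compression by a cheap checksum is the precoding of Song \emph{et
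al.}~\cite{song}, and our checksum is that of Tenengolts~\cite{tenengolts} and
Levenshtein~\cite{levenshtein}.

Our variant of the color reduction forbids prescribed differences between
colors. This is a special case of conflict coloring~\cite{fhk}, and we solve it
with polynomials that are not translates of one another, a device familiar from
cyclically permutable codes~\cite{moreno}. Grishin and
Zabokritskiy~\cite{grishin} also exploit the division of deletions between
message and redundancy, through a case analysis for two deletions over large
alphabets. Finally, the recent edit codes of~\cite{bui,xie} save redundancy by
letting the choice of hash carry part of the message. That saving is not
available when the whole message must appear in the codeword.

\subsection{Main Contributions}

\begin{enumerate}[leftmargin=*,label=\arabic*)]
\item We prove the PID and SID theorems of~\cite{wu} by one argument. A deleted
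data symbol has about $n$ possible positions, and a deleted marker hides a digit
with about $n$ possible values. Hence the $t$ deletions contribute $O(n^t)$
possibilities however they are divided, and the hash can avoid all of them
directly. The outer code, the single-PID code, and the successor map are not
needed. Apart from basic facts about finite fields, we prove everything we use.

\item The argument works for every $r\ge6t$ under PIDs and every $r\ge4t$ under
SIDs. It therefore includes $r=7t-1$, and it saves $t-1$ markers for PIDs.

\item The same proof covers fixed-composition and regular multipermutations.
\end{enumerate}

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines the models and counts the parents of a
received word. Section~\ref{sec:codes} proves the main theorem.
Section~\ref{sec:multi} treats multipermutations, Section~\ref{sec:compare}
compares parameters, and Section~\ref{sec:conclusion} concludes.

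\section{Notation and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and let $\cS_n$ be the set of permutations of
$[n]$, viewed as words. The bracket $[a>b]$ is $1$ if $a>b$ and $0$ otherwise.
Logarithms are binary, and $\oplus$ is bitwise addition modulo two. The
integers $t\ge1$ and $r$ are fixed, $n>t$, and $N=n+r$. Implied multiplicative
and additive constants may depend on $t$ and $r$, while implied constants in
exponents are absolute.

\subsection{Deletion Models and Systematic Encoders}

To \emph{standardize} a word is to rename its distinct letters $1,2,\ldots$ in
increasing order.

\begin{definition}[Descendants and Parents]
A \emph{$d$-descendant} of $\pi$ is a word obtained by removing $d$ entries of
$\pi$ and, in the PID model only, standardizing the result. Let $\cD_t(\pi)$ be
the set of $t$-descendants of $\pi$. If $w\in\cD_t(\pi)$, then $\pi$ is a
\emph{parent} of $w$.
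\end{definition}

Standardization preserves all comparisons between entries, so deleting in
stages has the same effect as deleting at once. In particular, two words with a
common $d$-descendant, $d\le t$, have a common $t$-descendant. A code thus
corrects up to $t$ deletions exactly when the sets $\cD_t(c)$ of its codewords
are disjoint.

\begin{definition}[Full-Systematic Encoder~\cite{wu}]
In a permutation $c\in\cS_N$, the entries at most $n$ are \emph{data} and the
others are \emph{markers}. If the data subsequence is $\mu$, then $c$ is an
\emph{extension} of $\mu$. A map $\Enc\colon\cS_n\to\cS_N$ is
\emph{full-systematic} if it sends every message to one of its extensions. Its
redundancy is $\log(N!/n!)=r\log n+O(1)$.
\end{definition}

The two models will differ only in the value of one parameter. We set
\[
 h=\begin{cases}t&\text{for SIDs},\\ 2t&\text{for PIDs},\end{cases}
 \qquad\text{and assume that}\qquad r\ge2(t+h).
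\]

\subsection{Counting Parents}

The \emph{major index} of a word $u$ is $\maj(u)=\sum_i i\,[u_i>u_{i+1}]$. The
following classical fact underlies the single-deletion codes
of~\cite{tenengolts,levenshtein}. Repeated letters are allowed.

\begin{lemma}[Major Index of an Insertion]\label{lem:maj}
If distinct words $u,u'$ of length $L$ are obtained by inserting the same
letter into the same word, then $0<|\maj(u)-\maj(u')|<L$.
\end{lemma}

\begin{proof}
By symmetry, write $u=AxBC$ and $u'=ABxC$, where $x$ is the inserted letter,
$|A|=i$, and $|B|=j\ge1$. Let $b$ and $b'$ be the first and last letters of
$B$. Let $a$ be the last letter of $A$, or $-\infty$ if $A$ is empty, and let
$c$ be the first letter of $C$, or $+\infty$ if $C$ is empty. Comparing the two
sums term by term gives
\[
 \maj(u)-\maj(u')=i\varepsilon+d-(i+j+1)\varepsilon',
\]
where $d$ is the number of strict descents of $xBx$ and
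\[
 \varepsilon=[a>x]+[x>b]-[a>b],\qquad
 \varepsilon'=[b'>x]+[x>c]-[b'>c].
\]
By transitivity, $\varepsilon,\varepsilon'\in\{0,1\}$. The word $xBx$ is not
constant, since $u\ne u'$, so it has both a strict descent and a strict ascent.
Hence $1\le d\le j$, and $1\le i\varepsilon+d<i+j+1\le L$. The claim follows
for either value of $\varepsilon'$.
\end{proof}

\begin{lemma}[Parent Count]\label{lem:parents}
A word $w$ of length $L-t$ has at most $L^h$ parents in $\cS_L$, and they can
be listed in time $L^{O(t)}$. At most $L^{h-1}\lceil L/M\rceil$ of them have
their major index in a given residue class modulo $M$.
\end{lemma}

\begin{proof}
First choose the set of deleted values. For SIDs it is determined by $w$. For
PIDs there are at most $L^t$ choices, and each determines how to undo the
standardization. Then insert the $t$ deleted values in increasing order, each
in at most $L$ ways. Once everything but the last position is fixed,
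Lemma~\ref{lem:maj} shows that the resulting words have distinct major indices
lying among $L$ consecutive integers. At most $\lceil L/M\rceil$ of these
belong to one residue class.
\end{proof}

\section{Systematic Codes for Both Deletion Models}\label{sec:codes}

We write a label into the marker positions, list the differences of labels that
could cause two codewords to collide, and choose labels that avoid these
differences.

\subsection{Marker Positions as Digits}

For $n\ge4r(t+1)$, let $M=4^s$ be the largest power of $4$ with
$r(t+1)M\le n$, so that $n/M<4r(t+1)$. A \emph{digit} is an element of
$\{0,\ldots,M-1\}$, also viewed as a string of $2s$ bits. A \emph{label} is a
sequence $z=(z_1,\ldots,z_r)$ of digits. Let $\Int_z(\mu)$ be the extension of
$\mu$ that has marker $n+j$ at position
\begin{equation}\label{eq:position}
 p_j=(t+1)\bigl((j-1)M+z_j+1\bigr),\qquad j\in[r].
\end{equation}
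These positions are distinct and at most $n$. After $t$ deletions, a surviving
marker sits at a position $p\in\{p_j-t,\ldots,p_j\}$. Therefore
\begin{equation}\label{eq:read}
 \lceil p/(t+1)\rceil-1=(j-1)M+z_j,
\end{equation}
and its new position alone reveals both $j$ and $z_j$.

For $0\le\delta\le t$, let $\cT_\delta(\mu)\subseteq\cD_t(\mu)$ consist of the
descendants obtained by deleting any $\delta$ entries of $\mu$ and then the
$t-\delta$ largest remaining entries. Note that $|\cT_\delta(\mu)|\le n^\delta$.

\begin{lemma}[Colliding Extensions]\label{lem:collision}
Let $c$ and $c'$ be extensions of $\mu$ and $\nu$ with a common $t$-descendant
$y$. Suppose that $y$ arises by deleting $\delta$ data entries from $c$ and
$\delta'\ge\delta$ data entries from $c'$, the other deletions being markers.
\begin{enumerate}[label=(\roman*)]
\item The sets $\cT_\delta(\mu)$ and $\cD_t(\nu)$ intersect.
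\item If $c=\Int_z(\mu)$ and $c'=\Int_{z'}(\nu)$, then $z\oplus z'$ has at most
$t-\delta$ nonzero digits.
\end{enumerate}
\end{lemma}

\begin{proof}
Markers exceed data. So the surviving data of $c$ are the $n-\delta$ smallest
entries of $y$, and those of $c'$ are the $n-\delta'$ smallest. The subsequence
formed by the $n-t$ smallest entries of $y$ therefore lies in both
$\cT_\delta(\mu)$ and $\cT_{\delta'}(\nu)\subseteq\cD_t(\nu)$. This proves (i).

Since $\delta'\ge\delta$, every position of $y$ that holds a marker of $c$ also
holds a marker of $c'$. Applying~\eqref{eq:read} to both shows that $z_j=z'_j$
whenever marker $n+j$ of $c$ survives. Only $t-\delta$ markers of $c$ were
deleted, which proves (ii).
\end{proof}

\begin{example}
Let $n=3$, $r=2$, and $t=1$ in the PID model, ignoring the size requirements.
Deleting the marker $4$ from $c=(2,4,1,3,5)$, or the data entry $2$ from
$c'=(3,1,2,4,5)$, gives $y=(2,1,3,4)$. Here $\delta=0$ and $\delta'=1$. The
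third entry of $y$ is data for $c$ but a marker for $c'$. This ambiguity does
no harm, because the lemma reads only the markers of $c$.
\end{example}

\subsection{Counting Conflicts}

The first digit of the label of $\mu$ will be $v(\mu)=\maj(\mu)\bmod M$.

\begin{definition}[Conflicts]\label{def:conflict}
Let $\cB(\mu)$ be the set of pairs $(\nu,\Delta)$, with $\nu\ne\mu$ a message
and $\Delta$ a label, such that $\Delta_1=v(\mu)\oplus v(\nu)$ and, for some
$0\le\delta\le t$,
\[
 \cT_\delta(\mu)\cap\cD_t(\nu)\ne\varnothing
 \quad\text{and}\quad
 \Delta\text{ has at most $t-\delta$ nonzero digits}.
\]
\end{definition}

\begin{lemma}[Conflict Count]\label{lem:conflicts}
The set $\cB(\mu)$ can be listed in time $n^{O(t)}$, and its size is at most
\[
 K=2^{r+2}\,r(t+1)\,n^{t+h-1}.
\]
\end{lemma}

\begin{proof}
For a given $\delta$, there are at most $n^\delta$ choices of
$w\in\cT_\delta(\mu)$ and at most $\binom r{t-\delta}n^{t-\delta}$ choices of
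$\Delta$. Summing over $\delta$ gives at most $2^rn^t$ pairs $(w,\Delta)$. The
message $\nu$ must be a parent of $w$ with $v(\nu)=v(\mu)\oplus\Delta_1$. By
Lemma~\ref{lem:parents}, this leaves at most
$n^{h-1}\lceil n/M\rceil\le4r(t+1)n^{h-1}$ choices. To list $\cB(\mu)$, run
through the pairs $(w,\Delta)$ and test all parents of $w$.
\end{proof}

\subsection{A Hash Avoiding Prescribed Differences}

When all the forbidden differences are zero, the next lemma is Linial's color
reduction~\cite{linial,li}. The extra leading term of $P_x$ takes care of the
nonzero ones.

\begin{lemma}[Difference-Avoiding Hash]\label{lem:hash}
Let $F$ be a finite field of characteristic two, let $\ell\ge1$, and let
$\varphi\colon X\to F^\ell$. Suppose that each $x\in X$ has a list of at most
$K$ pairs $(x',\gamma)\in X\times F^2$, all with $\varphi(x')\ne\varphi(x)$. If
$2\ell K<|F|$, then there is a map $\psi\colon X\to F^2$ such that
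\[
 \psi(x)+\psi(x')\ne\gamma\qquad\text{whenever $(x',\gamma)$ is on the list of $x$}.
\]
The value $\psi(x)$ is computable in time polynomial in $|F|$ and $\ell$ from
the list of $x$ and the values of $\varphi$ at $x$ and at the listed $x'$.
\end{lemma}

\begin{proof}
Put $P_x(T)=T^{2\ell+1}+\sum_{i=1}^{\ell}\varphi(x)_iT^i$. For each pair
$(x',(\alpha,\beta))$ on the list of $x$, consider
\[
 P_x(T)+P_{x'}(T+\alpha)+\beta .
\]
This polynomial has degree at most $2\ell$ and is nonzero. Indeed, if
$\alpha\ne0$, its coefficient of $T^{2\ell}$ is $(2\ell+1)\alpha=\alpha$. If
$\alpha=0$, its coefficients of $T,\ldots,T^\ell$ form the nonzero vector
$\varphi(x)+\varphi(x')$. These polynomials have at most $2\ell K<|F|$ roots in
total. Let $a_x$ be the first element of $F$, in a fixed order, that is a root
of none of them, and set $\psi(x)=(a_x,P_x(a_x))$. If
$\psi(x)+\psi(x')=(\alpha,\beta)$ for a listed pair, then $a_{x'}=a_x+\alpha$
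and $P_x(a_x)+P_{x'}(a_x+\alpha)=\beta$, contrary to the choice of $a_x$.
\end{proof}

\subsection{The Full-Systematic Construction}

We represent $\F_{2^e}$ by $e$-bit strings, using the first irreducible binary
polynomial of degree $e$. This polynomial is found by search in time
$2^{O(e)}$, and field addition is $\oplus$. Let $q=M^{(r-1)/2}=2^{s(r-1)}$.
Splitting bit strings identifies the last $r-1$ digits of a label with an
element of $\F_q^2$, in a way that respects addition. It also identifies
$\F_{q^2}^2$ with $\F_q^4$.

Since $r\ge2(t+h)$, we have $q=\Omega(n^{t+h-1/2})$, whereas $K=O(n^{t+h-1})$.
As $t+h\ge2$, all sufficiently large $n$ satisfy
\begin{equation}\label{eq:large}
 n\ge4r(t+1)\qquad\text{and}\qquad q>\max\{8K,n\}.
\end{equation}
We apply Lemma~\ref{lem:hash} twice with $X=\cS_n$. The first application only
serves to give each message a short name.

\begin{construction}[Encoder]\label{con:enc}
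Assume~\eqref{eq:large}.
\begin{enumerate}[label=\arabic*)]
\item Take $F=\F_{q^2}$, $\ell=n$, and $\varphi(\mu)=\mu$, with entries read in
binary. Let the list of $\mu$ contain $(\nu,(0,0))$ for every $\nu$ occurring
in $\cB(\mu)$. The lemma applies because $2nK<q^2$. It gives names
$\varphi_1(\mu)\in\F_q^4$ with $\varphi_1(\nu)\ne\varphi_1(\mu)$ for every such
$\nu$.
\item Take $F=\F_q$, $\ell=4$, and $\varphi=\varphi_1$. Let the list of $\mu$
contain $(\nu,(\Delta_2,\ldots,\Delta_r))$ for every $(\nu,\Delta)\in\cB(\mu)$.
The lemma applies because $8K<q$. It gives $\psi(\mu)\in\F_q^2$.
\item Form the label $z(\mu)=(v(\mu),\psi(\mu))$ and output
$\Enc(\mu)=\Int_{z(\mu)}(\mu)$.
\end{enumerate}
\end{construction}

\begin{construction}[Decoder]\label{con:dec}
If the received word has suffered $d\le t$ deletions, delete $t-d$ more
entries. List the parents $c\in\cS_N$ of the result. Output the data
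subsequence $\mu$ of a parent $c$ that satisfies $\Enc(\mu)=c$.
\end{construction}

\begin{theorem}[Full-Systematic Codes for PIDs and SIDs]\label{thm:main}
Fix $t\ge1$, and fix $r\ge6t$ for PIDs or $r\ge4t$ for SIDs. For every $n>t$,
there is a full-systematic encoder $\cS_n\to\cS_{n+r}$ that corrects up to $t$
deletions and has redundancy $r\log n+O(1)$. The codes are uniformly and
deterministically constructible, encodable, and decodable in time $n^{O(r)}$.
In particular, $r=7t-1$ for PIDs and $r=4t$ for SIDs give
Theorems~4 and~6 of~\cite{wu}, with time $n^{O(t)}$.
\end{theorem}

\begin{proof}
Assume first that~\eqref{eq:large} holds. Suppose that $\Enc(\mu)$ and
$\Enc(\nu)$ have a common $t$-descendant, where $\mu\ne\nu$. Name the two
messages so that $\Enc(\mu)$ loses no more data entries than $\Enc(\nu)$. By
Lemma~\ref{lem:collision},
\[
 \bigl(\nu,\;z(\mu)\oplus z(\nu)\bigr)\in\cB(\mu).
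\]
Thus $(\nu,\psi(\mu)+\psi(\nu))$ is on the list of $\mu$ in step~2, which
Lemma~\ref{lem:hash} rules out. Hence the code corrects $t$ deletions, and the
transmitted codeword is the only parent that passes the decoder's test.

Both fields have at most $n^r$ elements, so by Lemmas~\ref{lem:conflicts}
and~\ref{lem:hash} a value of $\varphi_1$ takes time $n^{O(r)}$. A value of
$\psi$ needs at most $K+1$ values of $\varphi_1$. The decoder runs the encoder
at most $N^h$ times. This proves the theorem for all large $n$.

For the finitely many $n$ that fail~\eqref{eq:large}, exhaustive search takes
time bounded in terms of $t$ and $r$, so it suffices to show that a code
exists. Go through the messages in order, giving each an extension that shares
no $t$-descendant with an earlier codeword. By Lemmas~\ref{lem:collision}(i)
and~\ref{lem:parents}, at most $n^{t+h}$ earlier codewords can collide with an
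extension of the current message, and each collides with at most $N^{t+h}$
permutations. The number of extensions is larger than the product, because
\[
 \frac{N!}{n!}=\prod_{j=1}^{r}\sqrt{(n+j)(N+1-j)}>(nN)^{r/2}\ge(nN)^{t+h}.
 \qedhere
\]
\end{proof}

\section{Extension to Multipermutations}\label{sec:multi}

Let $\bm m=(m_1,\ldots,m_k)$ be positive integers with sum $n$. The messages
are now the words in which each letter $a\in[k]$ occurs $m_a$ times. Our
definition of standardization already preserves ties, so both deletion models
make sense. Fix a \emph{marker word} $g$ of length $r$ whose set of letters is
$\{k+1,\ldots,k'\}$ for some $k'$. A full-systematic encoder interleaves the
message with $g$. Relative to all words with the composition of the codewords,
its redundancy is again $r\log n+O(1)$.

For SIDs, put $\eta=0$. For PIDs, let $\eta\le t$ be the largest number of
letters of $[k]$ whose multiplicities sum to at most $t$.

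\begin{theorem}[Full-Systematic Multipermutation Codes]\label{thm:multi}
Fix $t\ge1$ and $r$. For all sufficiently large $n$, every $\bm m$ with
$4t+2\eta\le r$, and every marker word of length $r$, there is a
full-systematic encoder that corrects up to $t$ deletions. Construction,
encoding, and decoding take time $n^{O(r)}$.
\end{theorem}

\begin{proof}
Repeat the large-$n$ argument of Section~\ref{sec:codes} with $h=t+\eta$,
placing $g_j$ at the position $p_j$ of~\eqref{eq:position}. Two points need
checking.

First, Lemma~\ref{lem:parents} holds for messages with this $h$. Under PIDs,
the number of letters that have vanished entirely is determined by $w$ and is
at most $\eta$, so there are at most $n^\eta$ choices for the set of these
letters. This set determines the surviving word before standardization. In both
models, the surviving word and $\bm m$ determine the deleted multiset. Its
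insertions are counted as before, since Lemma~\ref{lem:maj} allows repeated
letters. The same procedure lists the at most $N^{2t}$ parents needed by the
decoder.

Second, in the definition of $\cT_\delta$ and in Lemma~\ref{lem:collision},
regard the later of two equal entries as the larger. Deletion and
standardization preserve this order, and markers still exceed data.
Equation~\eqref{eq:read} does not involve the values of the markers, so the
proof of Lemma~\ref{lem:collision} is unchanged.
\end{proof}

Taking $g=(k+1,\ldots,k+r)$ gives the fixed-composition codes
of~\cite[Theorem~9]{wu}. If every $m_a$ equals $\lambda$, then
$\eta\le\lfloor t/\lambda\rfloor$. Using each marker letter $\lambda$ times
then gives the strictly regular codes of~\cite[Theorem~10]{wu}.

\section{Redundancy Comparisons}\label{sec:compare}

Table~\ref{tab:compare} lists the marker counts. In it, $\epsilon=1$ if some
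$m_a$ equals $1$, and $\epsilon=0$ otherwise. Each of our counts is at most the
corresponding count of~\cite{wu}, and Theorems~\ref{thm:main}
and~\ref{thm:multi} also allow every larger count.

\begin{table}[h]
\centering
\caption{Number of Markers for $t$ Deletions}\label{tab:compare}
\begin{tabular}{llcc}
\toprule
Messages & Model & Wu \emph{et al.}~\cite{wu} & This paper\\
\midrule
Permutations & PID & $7t-1$ & $6t$\\
 & SID & $4t$ & $4t$\\
Fixed composition & PID & $\min\{7t-1,\,5t+\epsilon+2\eta\}$ & $4t+2\eta$\\
 & SID & $5t$ & $4t$\\
$\lambda$-regular, $\lambda\ge2$ & PID
 & $\lambda\lceil(5t+2\lfloor t/\lambda\rfloor)/\lambda\rceil$
 & $\lambda\lceil(4t+2\lfloor t/\lambda\rfloor)/\lambda\rceil$\\
 & SID & $\lambda\lceil5t/\lambda\rceil$ & $\lambda\lceil4t/\lambda\rceil$\\
\bottomrule
\end{tabular}
\end{table}

We have not optimized constants, and~\eqref{eq:large} holds only for very large
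$n$. The SID syndrome of~\cite{wu} is also cheaper to evaluate than our hash,
although both constructions run in time $n^{O(t)}$. We do not revisit two side
results of~\cite{wu}, namely the smaller marker counts for $t=1$ and the
existence bound for nonsystematic PID codes.

\section{Conclusion}\label{sec:conclusion}

A hash written into marker positions needs no separate protection, provided it
avoids the few label differences that lost markers can conceal. This gives one
short proof of the systematic PID and SID theorems of~\cite{wu}, with $6t$ and
$4t$ markers. Apart from the major-index digit, half of the label is spent on
recording an evaluation point. We do not know whether a polynomial-time
full-systematic encoder for PIDs can avoid this cost.

\begin{thebibliography}{99}

\bibitem{jiang}
A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck, ``Rank modulation for flash
memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~6, pp.~2659--2673,
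2009.

\bibitem{gabrys}
R.~Gabrys, E.~Yaakobi, F.~Farnoud, F.~Sala, J.~Bruck, and L.~Dolecek, ``Codes
correcting erasures and deletions for rank modulation,'' \emph{IEEE Trans. Inf.
Theory}, vol.~62, no.~1, pp.~136--150, 2016.

\bibitem{wu}
B.~Wu, Q.~D. Bui, K.~Niu, V.~K. Vu, and S.~Wang, ``Order-optimal systematic
permutation codes for correcting $t$ deletions,'' arXiv:2609.37578, 2026.

\bibitem{wang}
S.~Wang, T.~Nguyen, Y.~M. Chee, and V.~K. Vu, ``Permutation and
multi-permutation codes correcting multiple deletions,'' \emph{IEEE Trans. Inf.
Theory}, vol.~71, no.~9, pp.~6759--6770, 2025.

\bibitem{linial}
N.~Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J.
Comput.}, vol.~21, no.~1, pp.~193--201, 1992.

\bibitem{eff}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi, ``Families of finite sets in which no
set is covered by the union of $r$ others,'' \emph{Israel J. Math.}, vol.~51,
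pp.~79--89, 1985.

\bibitem{li}
Y.~Li, R.~Gabrys, and F.~Farnoud, ``Constructing low-redundancy codes via
distributed graph coloring,'' \emph{IEEE Trans. Inf. Theory}, vol.~72, no.~10,
pp.~7344--7358, 2026.

\bibitem{sima}
J.~Sima, R.~Gabrys, and J.~Bruck, ``Syndrome compression for optimal redundancy
codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020.

\bibitem{song}
W.~Song, N.~Polyanskii, K.~Cai, and X.~He, ``Systematic codes correcting
multiple-deletion and multiple-substitution errors,'' \emph{IEEE Trans. Inf.
Theory}, vol.~68, no.~10, 2022.

\bibitem{tenengolts}
G.~Tenengolts, ``Nonbinary codes, correcting single deletion or insertion,''
\emph{IEEE Trans. Inf. Theory}, vol.~30, no.~5, pp.~766--769, 1984.

\bibitem{levenshtein}
V.~I. Levenshtein, ``On perfect codes in deletion and insertion metric,''
\emph{Discrete Math. Appl.}, vol.~2, no.~3, pp.~241--258, 1992.

\bibitem{fhk}
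P.~Fraigniaud, M.~Heinrich, and A.~Kosowski, ``Local conflict coloring,'' in
\emph{Proc. IEEE Symp. Found. Comput. Sci.}, 2016, arXiv:1511.01287.

\bibitem{moreno}
O.~Moreno, Z.~Zhang, P.~V. Kumar, and V.~A. Zinoviev, ``New constructions of
optimal cyclically permutable constant weight codes,'' \emph{IEEE Trans. Inf.
Theory}, vol.~41, no.~2, pp.~448--455, 1995.

\bibitem{grishin}
V.~Grishin and A.~L. Zabokritskiy, ``Systematic codes correcting two deletions
with three redundant symbols over large alphabets,'' arXiv:2609.38259, 2026.

\bibitem{bui}
Q.~D. Bui, S.~Wang, M.~Hagiwara, and V.~K. Vu, ``Seed recycling: Explicit codes
for mixed synchronization errors matching the leading term of the
Gilbert--Varshamov bound,'' arXiv:2610.15631, 2026.

\bibitem{xie}
H.~Xie and Z.~Chen, ``Explicit edit codes via multicoloring,''
arXiv:2611.16835, 2026.

\end{thebibliography}

\end{document}
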